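\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\title[The finite parts of the first Alexander modules]{The finite parts of the first Alexander $\Z[\Z]$--modules of surface-links and of twist-spun knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq1$, we determine which finite modules occur as the $\Z$--torsion of the first Alexander $\Z[\Z]$--module of a genus $g$ surface-knot in the 4--sphere. They are the finite knot modules obtained from a module with a Farber--Levine pairing by adjoining $a$ generators and $a+g$ relations. This condition is decidable. The same characterization holds away from $t=1$ for surface-links with any number of components. In genus zero, we determine for every $n$ the Farber--Levine pairings of $n$--twist-spun knots: the only obstruction is an ideal class. We also show that every finite module occurs for a classical link, answering a question of Kawauchi.
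\end{abstract}

\maketitle

\section{The finite part of the first Alexander $\Z[\Z]$--module of a surface-link}

Let $\Lambda=\Z[\Z]=\Z[t,t^{-1}]$, with the involution $\bar t=t^{-1}$. An $F^r_g$--\emph{link} $L$ is a closed oriented surface with $r$ components and total genus $g$, embedded locally flatly in $S^4$. We call it an $F^1_g$--\emph{knot} if $r=1$, and a \emph{2--knot} if also $g=0$. Sending each oriented meridian to $1$ defines an infinite cyclic covering $\tilde E$ of the exterior $E$. The \emph{module} of $L$ is $M(L)=H_1(\tilde E)$.

We use the notation of Kawauchi \cite{Ka08}. For a finitely generated $\Lambda$--module $M$, we write $e(M)$ for the least number of generators, $\beta(M)$ for the rank, $DM$ for the largest finite submodule, and $E^qM$ for $\Ext^q_\Lambda(M,\Lambda)$. The \emph{torsion-corank} of $L$ is $\tau(L)=r-1-\beta(M(L))$. If $t-1$ acts bijectively on $M$, then $M$ is a \emph{knot module}. The module $DM(L)$ is uniquely the direct sum of a knot module $D(L)$ and a module on which $t-1$ is nilpotent. We call $D(L)$ the \emph{finite part} of $L$. For $r=1$, it is the whole $\Z$--torsion subgroup of $M(L)$.

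The known characterizations stop at the finite part. Levine's description of the modules of spherical knots \cite{Le77} leaves out the $\Z$--torsion of the first module. For a 2--knot, this torsion carries a nonsingular symmetric pairing, found by Farber \cite{Fa} and Levine. Extending \cite{Ka90,Se}, Kawauchi \cite[Theorem 3.2]{Ka08} proved that $M$ is the module of a \emph{ribbon} $F^r_g$--link exactly when
\[M/(t-1)M\cong\Z^{r-1}\quad\text{and}\quad g\geq e(E^2M)+r-1-\beta(M).\]
Here $E^2M$ depends only on $DM$. For a general $F^r_g$--link he obtained the necessary condition
\begin{equation}\label{old}
g\geq e(E^2(M(L)/D'))/2+\tau(L)
\end{equation}
for some nearly symmetric submodule $D'\subset DM(L)$ \cite[Theorem 5.1]{Ka08}. This leaves the following part of \cite[Problem 1.1]{Ka08}.

\begin{Problem}\label{prob}
For given $r$ and $g$, which finite knot modules are the finite parts of $F^r_g$--links?
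\end{Problem}

We solve Problem \ref{prob} for all $r\geq1$ and $g\geq1$. In Section 2, we define the algebraic genus $g_a(D)$ of a finite knot module $D$. In Section 3, we characterize the Farber--Levine pairings of $n$--twist-spun knots for every $n$. In Section 4, we prove $g\geq g_a(D(L))+\tau(L)$. In Section 5, we prove the main result, Theorem \ref{main}: \emph{for $g\geq 1$, a finite knot module $D$ is the finite part of an $F^r_g$--link if and only if $g\geq g_a(D)$}. We also show there that $g_a(D)$ is computable, and that \eqref{old} can miss it by a factor of two. In Section 6, we answer a question of \cite{Ka08} on classical links. Every surface we construct is smooth in the standard $S^4$.

Three things are not settled here. We do not prescribe $M(L)/DM(L)$ exactly (but see Corollary \ref{ext}). We do not treat the $(t-1)$--primary summand of $DM(L)$ for surface-links. For $g=0$, our necessary and sufficient conditions differ by the ideal class condition of Theorem \ref{twist}.

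\section{Some properties of finite $\Lambda$--modules}

The ring $\Lambda$ is regular of dimension two, and its finitely generated projective modules are free (see \cite[Proposition 2.2]{Ka08}). For a finite set $\mathcal S$ of maximal ideals, let $\Gamma=\prod_{\m\in\mathcal S}\hat\Lambda_\m$ be the product of the completions. It is flat over $\Lambda$, and its finite modules are the finite $\Lambda$--modules supported in $\mathcal S$. We use the following standard facts on finitely generated modules over $\Lambda$ or $\Gamma$. Duals are projective. A torsion-free module has projective dimension at most one and is free at the primes of height one. A module of projective dimension at most one has no nonzero finite submodule.

For a finite module $N$, let $N^\dagger$ be $E^2N=\hom_\Z(N,\Q/\Z)$ with $t$ replaced by $t^{-1}$.

\begin{Definition}
A \emph{Farber--Levine form} is a finite knot module $T$ with a nonsingular symmetric pairing $\ell\colon T\times T\to\Q/\Z$ such that $\ell(tx,ty)=\ell(x,y)$.
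\end{Definition}

For example, $N\oplus N^\dagger$ carries the hyperbolic form for every finite knot module $N$. We say that $(M\oplus\Lambda^a)/\langle z_1,\dots,z_b\rangle$ is obtained from $M$ by \emph{adjoining $a$ generators and $b$ relations}.

\begin{Definition}
The \emph{algebraic genus} $g_a(D)$ of a finite knot module $D$ is the least $h$ such that, for some $a$, the module $D$ is obtained from a Farber--Levine form by adjoining $a$ generators and $a+h$ relations.
\end{Definition}

For a maximal ideal $\m$, put $k=\Lambda/\m$ and $b_i(N)=\dim_k\Tor_i^\Lambda(N,k)$. If $N$ is finite, then $b_0(N)-b_1(N)+b_2(N)=0$ and $b_2(N)=b_0(E^2N)$. For a homomorphism $\varphi\colon T\to D$ of finite modules, put
\[d_\m(\varphi)=b_0(T)+b_2(D)-\rank_k\Tor_1(\varphi,k).\]
The proof of the next lemma uses Serre's construction of a projective module from generators of an $\Ext$ module.

\begin{Lemma}\label{defect}
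Extend $\varphi$ to an epimorphism $T\oplus\Lambda^a\to D$, with kernel $Z$.
\begin{enumerate}
\item We have $\dim_kZ/\m Z=a+d_\m(\varphi)$. The same holds for an extension chosen over $\hat\Lambda_\m$.
\item The module $Z$ is generated by $a+h$ elements if and only if $d_\m(\varphi)\leq h$ for all $\m$.
\end{enumerate}
Hence $g_a(D)=\min_\varphi\max_\m d_\m(\varphi)$, where $\varphi$ runs over the homomorphisms from Farber--Levine forms to $D$.
\end{Lemma}

\begin{proof}
Part (1) follows from the exact sequence
\[\Tor_1(T,k)\to\Tor_1(D,k)\to Z/\m Z\to T/\m T\oplus k^a\to D/\m D\to0.\]
It gives the ``only if'' part of (2).

For the converse, let $\mathcal S$ be the support of $T\oplus D$. Put $K=\ker\varphi\subset Z$ and $\Omega=Z/K$. Then $\Omega$ is a submodule of $\Lambda^a$ which agrees with $\Lambda^a$ outside $\mathcal S$. By (1), there is an epimorphism $\Gamma^{a+h}\to Z\otimes\Gamma$. The kernel of the composite to $\Omega\otimes\Gamma$ is projective of rank $h$, hence free. We obtain a class $c\in\Ext^1_\Gamma(\Omega\otimes\Gamma,\Gamma^h)$ and an epimorphism $\kappa\colon\Gamma^h\to K$ such that $\kappa_*c$ is the class of the extension $Z\otimes\Gamma$.

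The modules $\Ext^1_\Lambda(\Omega,\Lambda^h)$ and $\Ext^1_\Lambda(\Omega,K)$ are finite and supported in $\mathcal S$, so tensoring with $\Gamma$ does not change them. Thus $c$ defines an extension $0\to\Lambda^h\to P\to\Omega\to0$, and $Z$ is its pushout along the epimorphism $\kappa|\Lambda^h$. In particular $P$ maps onto $Z$. The module $P$ is locally free both in and outside $\mathcal S$, so $P\cong\Lambda^{a+h}$.
\end{proof}

Taking $T=0$ gives $g_a(D)\leq e(E^2D)$, which is the bound for ribbon knots. Also, $g_a(D)=0$ if and only if $D$ carries a Farber--Levine form. Indeed, if $Z$ has $a$ generators, then it is free, so $K=0$ and $\Omega=\Lambda^a$.

From now on, $\mathcal S$ is invariant under the involution and no member of it contains $t-1$. Hermitian forms are linear in the first variable, and $P^*$ is the module of antilinear functionals on $P$.

\begin{Lemma}\label{lag}
Let $\lambda$ be a nonsingular hermitian form on a finitely generated projective $\Gamma$--module $G$, and let $J=J^\perp\subset G$. Then the cokernel $T$ of the map $\rho\colon G\to J^*$ induced by $\lambda$ carries a Farber--Levine form.
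\end{Lemma}

\begin{proof}
Since $G/J$ is torsion-free, $J$ is projective and $T$ is finite. Choose positive integers $N,n$ such that $N$ and $\omega=t^n-1$ annihilate $T$ and lie in every member of $\mathcal S$. They form a regular sequence in $\Gamma$. For $x,y\in J^*$, choose $u,v\in G$ with $\rho u=Nx$ and $\rho v=\omega y$, and put
\[[x,y]=\lambda(u,v)\in\Gamma/(N,\omega).\]
We have $\lambda(u,J)\subset(N)$ and $\lambda(J,v)\subset(\omega)$, so this does not depend on $u$ and $v$. It vanishes when $x$ or $y$ lies in $\rho G$. Thus it is a sesquilinear pairing on $T$.

Choose also $u',v'$ with $\rho u'=\omega x$ and $\rho v'=Ny$. The elements $\omega u-Nu'$ and $\omega v'-Nv$ lie in $J$, so they are orthogonal. Expanding, and using $\bar\omega=-t^{-n}\omega$, we obtain
\[N\omega\bigl(\lambda(u,v)-t^{-n}\lambda(u',v')\bigr)\in(N^2,\omega^2).\]
By regularity, $\lambda(u,v)\equiv\lambda(u',v')$ modulo $(N,\omega)$. This says that $[x,y]=\overline{[y,x]}$.

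Suppose that $[x,y]=0$ for all $x$. Choose a linear map $\sigma\colon J^*\to G$ with $\rho\sigma=N$. The functional $x\mapsto\lambda(\sigma x,v)$ takes values in $(N,\omega)$. So there is $w\in J$ with $\lambda(\sigma x,v)\equiv Nx(w)$ modulo $\omega$ for all $x$. For $z\in G$ we have $Nz-\sigma\rho z\in J$, and hence $N\lambda(z,v)\equiv N\lambda(z,w)$ modulo $\omega$. It follows that $v-w=\omega z_0$ for some $z_0\in G$. Then $y=\rho z_0$. Thus the pairing is nondegenerate.

Finally, $\Gamma/(N,\omega)$ is a direct factor of $\Lambda/(N,t^n-1)$. Let $\ell(x,y)$ be $1/N$ times the coefficient of $1$ in $[x,y]$. This pairing is symmetric and $t$--invariant. It is nonsingular because the values $\ell(t^ix,y)$ recover $[x,y]$.
\end{proof}

\section{Characterizing the Farber--Levine forms of twist-spun knots}

Fix $n\geq2$, and put $R=\Lambda/(t^n-1)$ and $R_p=R\otimes\Z_p$. An element fixed by the involution is called \emph{symmetric}. A hermitian matrix $H$ over $R$ is equivalent to a $t$--invariant symmetric $\Z$--bilinear form on $R^k$, by taking the coefficient of $1$. Let $P$ be the quotient of $R^k$ by the radical of this form, and $P^\#\subset P\otimes\Q$ its dual lattice. The $\Z$--torsion of $\coker H$ is $P^\#/P$. We denote it, with the induced $\Q/\Z$--valued pairing, by $T(H)$. The same notation applies over $R_p$ and its direct factors which are stable under the involution.

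The $n$--twist spin of a classical knot $K$ is fibered. Its closed fiber is the $n$--fold cyclic branched covering $\Sigma_n(K)$, and its monodromy is the canonical covering transformation (Zeeman \cite{Ze}). Its module is $M(K)/(t^n-1)M(K)$, and its Farber--Levine form is the torsion linking form of $\Sigma_n(K)$ \cite[Proposition 7.1]{Le77}. Conventions may change $\ell$ to $-\ell$ or $t$ to $t^{-1}$. The statements below are unaffected by these changes.

The following is the classical surgery construction of Levine \cite{Le65} and Rolfsen \cite{Ro}.

\begin{Lemma}\label{surgery}
If $H$ is a hermitian matrix over $\Lambda$ with $\det H(1)=\pm1$, then $T(H\bmod t^n-1)$ is the Farber--Levine form of the $n$--twist spin of a classical knot.
\end{Lemma}

\begin{proof}
After adding $\diag(1,-1)$ and changing the basis over $\Z$, we may assume $H(1)=\diag(\pm1,\dots,\pm1)$. Then $H$ is the equivariant linking matrix of a $\pm1$--framed trivial link in the complement of an unknot $O$, each component having linking number zero with $O$. Indeed, one changes an entry by $\pm(t^i-t^j)$, and its transpose by the conjugate, by inserting two opposite full twists in two strands and winding $O$ around one strand between them. Surgery on this link turns $O$ into a knot $K\subset S^3$. The manifold $\Sigma_n(K)$ is obtained by surgery on the lifted link, whose linking matrix is the integral form of $H$ modulo $t^n-1$.
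\end{proof}

Let $p$ be a prime, and write $n=n'p^a$ with $p\nmid n'$. Correspondingly write $t=\zeta u$ in $R$, where $\zeta$ has order $n'$ and $u$ has order $p^a$. Put $C=\langle u\rangle$. Then $R_p$ is the product of $S_0=\Z_p[C]$, on which $\zeta=1$, and of rings $S=\mathcal O[C]$, on which $\zeta\ne1$. Here $\mathcal O$ is either an unramified discrete valuation ring stable under the involution, or a product of two such rings which the involution interchanges. The element $\theta=(1-\zeta)^{-1}\in\mathcal O$ satisfies $\theta+\bar\theta=1$.

The next lemma is the main step. It is essential that $H$ may be singular at $u\neq1$.

\begin{Lemma}\label{local}
Every Farber--Levine form $T$ which is a module over $S=\mathcal O[C]$ is $T(H)$ for a hermitian matrix $H$ over $S$ whose determinant is not a zero divisor in $S/(u-1)=\mathcal O$.
\end{Lemma}

\begin{proof}
Since $\mathcal O$ is unramified, the trace allows us to work with hermitian forms over $\mathcal O$. A \emph{lattice} is a finitely generated $\Z_p$--free $S$--module $P$ with a nondegenerate $u$--invariant hermitian form $\langle\ ,\ \rangle\colon P\times P\to\mathcal O$. Its \emph{discriminant} is $P^\#/P$. Put $s=u-1$.

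\emph{Step 1. The form $T$ is the discriminant of a lattice.}
The form $T\perp-T$ is hyperbolic, with complementary Lagrangians $\{(x,x)\}$ and $\{(\theta x,-\bar\theta x)\}$. Write $T=P_0/P_0'$ with $P_0$ free over $S$. Then $T\perp-T$ is the discriminant of $P_0'\oplus P_0^*$ in the hyperbolic space on $P_0\otimes\Q$.

Let $N\subset T$ be a maximal isotropic submodule, and put $T_0=N^\perp/N$. The ideal $(p,s)$ annihilates $T_0$, since otherwise the last nonzero submodule $(p,s)^jT_0$ would be isotropic. So $T_0$ is a nonsingular hermitian form over $\mathcal O/p$. It is the discriminant of $p$ times a unimodular lift, with $u=1$.

Thus $T\perp-T\perp T_0$ is a discriminant. The summand $-T\perp T_0$ has the Lagrangian $\{(x,[x])\mid x\in N^\perp\}$. The corresponding overlattice has discriminant $T$.

\emph{Step 2. A modification which keeps the discriminant.}
For a lattice $P$, put $V=P\otimes\Q=\ker s\perp sV$. The torsion submodule of $P/sP$ is $\mathcal H(P)=(P\cap sV)/sP$. Given $x\in P\cap sV$, let $y\in sV$ be the element with $sy=x$. Suppose that $\langle x,y\rangle\in\mathcal O$.

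Let $P_1=P\perp(\mathcal Ov\oplus\mathcal Ov')$, where $v,v'$ are isotropic and $\langle v,v'\rangle=1$. Consider the Eichler isometry $\eta$ of $P_1\otimes\Q$ given by
\[\eta(v')=v',\qquad\eta(z)=z-\langle z,y\rangle v'\quad(z\in V),\qquad\eta(v)=v+y-\theta\langle y,y\rangle v'.\]
Let $C$ act by $u_1=\eta^{-1}(u\oplus1)\eta$. For $s_1=u_1-1$, we compute
\[s_1v'=0,\qquad s_1z=sz+\langle sz,y\rangle v',\qquad s_1v=x+\langle x,y\rangle v'.\]
For $z\in P^\#$ we have $\langle sz,y\rangle=-\langle uz,x\rangle\in\mathcal O$. Hence $u_1$ preserves $P_1$, and $P_1$ has the same discriminant as $P$, including the action of $C$. The image of $s_1$ on $P_1\otimes\Q$ is the graph $\{w+\langle w,y\rangle v'\mid w\in sV\}$. Therefore
\begin{equation}\label{move}
\mathcal H(P_1)\cong\{w\in P\cap sV\mid\langle w,y\rangle\in\mathcal O\}/(sP+\mathcal Ox).
\end{equation}

\emph{Step 3. We can make $\mathcal H(P)=0$.}
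Otherwise, let $x$ represent a generator of a simple $\mathcal O$--submodule of $\mathcal H(P)$, and put $c=\langle x,y\rangle$. From $px\in sP$ we get $pc\in\mathcal O$. From $\langle uy,uy\rangle=\langle y,y\rangle$ we get $c+\bar c=-\langle x,x\rangle\in\mathcal O$. If $c\in\mathcal O$, then \eqref{move} reduces the length of $\mathcal H$. This applies when the involution of $\mathcal O$ is trivial, because then $2$ is a unit. It also applies when $\mathcal O$ has two factors, because we can take $x$ in one factor and then $c=0$.

In the remaining case, $\mathcal O$ is local, the involution is nontrivial on its residue field, and $c\notin\mathcal O$. Note that $a\geq1$. Let $U=\mathcal O[\xi]$, where $\xi$ is a primitive $p$th root of unity, $\bar\xi=\xi^{-1}$, and $u$ acts as $\xi$. This ring is unramified over the fixed ring of the involution. So its inverse different over $\mathcal O$ has a symmetric generator $\alpha$. The form $\operatorname{Tr}_{U/\mathcal O}(\alpha z\bar w)$ makes $U$ a unimodular lattice, and $\mathcal H(U)=\mathcal O/p$ is generated by $1$.

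Put $c_0=\langle1,s^{-1}\rangle$. We have $s^{-1}\notin U=U^\#$ and $U=\mathcal O+sU$, while $\langle sU,s^{-1}\rangle\subset\mathcal O$. Hence $c_0\notin\mathcal O$. Both $c$ and $c_0$ are nonzero skew elements of $p^{-1}\mathcal O/\mathcal O$. Multiplying $\alpha$ by a symmetric unit of $\mathcal O$, we arrange $c+c_0\in\mathcal O$.

Apply Step 2 to $(x,1)\in P\perp U$. Adding $U$ increases the length of $\mathcal H$ by one. In \eqref{move}, the numerator excludes $(x,0)$ and the denominator contains $(x,1)$, so the length then drops by at least two. Step 3 follows by induction.

\emph{Step 4.} Now $P/sP$ is torsion-free. It has constant rank over $\mathcal O$, since $V/sV\cong\ker s$ carries a nondegenerate form. So it is free. Choose $S^k\to P$ inducing an isomorphism modulo $s$. It is onto by Nakayama's lemma. The matrix $H$ of the pulled-back form has $T(H)=P^\#/P=T$. It is nondegenerate at $u=1$, because $S^k\otimes\Q\to V$ is an isomorphism on the $u$--fixed parts.
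\end{proof}

For prime $n$, the manifold $\Sigma_n(K)$ is a rational homology sphere, and the possible homology groups were studied by Davis \cite{Da}. Politarczyk \cite{Po} studies, for general $n$, how far the module determines the linking form. The following theorem settles existence for every $n$, with no finiteness assumption on $H_1(\Sigma_n(K))$. The \emph{order ideal} of a module is its zeroth Fitting ideal.

\begin{Theorem}\label{twist}
A Farber--Levine form $T$ is that of the $n$--twist spin of a classical knot if and only if $t^n=1$ on $T$ and the following condition holds:
\begin{itemize}
\item[$(*)$] for every prime power $m$ dividing $n$, the order ideal of $T/(t^m-1)T$ in $\Lambda/(t^m-1)$ has a symmetric generator.
\end{itemize}
\end{Theorem}

\begin{proof}
We begin with a formula. Let $H$ be a square matrix over $R_p$, and put $A=\coker H$. Let $A'$ be its $\Z_p$--torsion, and $\chi$ the characteristic polynomial of $t$ on $A/A'$. Let $\mathcal O=\Z_p[\xi]$, where $\xi$ is an $n$th root of unity of order prime to $p$ with $\det H(\xi)\ne0$. The minimal polynomial of $\xi$ acts injectively on $A/A'$, so $0\to A'\to A\to A/A'\to0$ remains exact after tensoring with $\mathcal O$. Writing $\operatorname{val}$ for the valuation of $\mathcal O$, we get
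\begin{equation}\label{order}
\operatorname{val}\det H(\xi)=\operatorname{length}_{\mathcal O}(A'\otimes\mathcal O)+\operatorname{val}\chi(\xi).
\end{equation}

\emph{The ``only if'' part.}
The module $A=M(K)/(t^n-1)M(K)$ has a square presentation matrix whose determinant is the symmetric Alexander polynomial $\Delta$. The characteristic polynomial $\chi$ of $t$ on $A/DA$ has $\chi(1)=\pm1$. So it is a product of cyclotomic polynomials whose indices have at least two prime divisors, and we normalize it to be symmetric.

Let $m$ be a power of the prime $q$. By \eqref{order}, $\Delta/\chi$ generates the order ideal in $(*)$ at every prime $p\neq q$. The ring $\Z_q[t]/(t^m-1)$ is local. In it, $\Delta$ and $\chi$ are units and the order ideal is the unit ideal. Hence $\Delta/\chi$ lies in $\Lambda/(t^m-1)$ and is a symmetric generator.

\emph{The ``if'' part.}
Put $x=t+t^{-1}$. For each maximal prime power $m$ dividing $n$, let $\delta_m$ be a symmetric generator in $(*)$. Since $T$ is a knot module, we may assume $\delta_m(1)=1$. If $m$ is even, then, after multiplying by $t^{m/2}$ if necessary, the coefficient of $t^{m/2}$ is even. Thus $\delta_m$ lifts to an element $1+(x-2)y_m$ of $\Z[x]$. Put $N_m=(t^m-1)/(t-1)$. The elements $N_m\bar N_m\in\Z[x]$ are pairwise comaximal. So there is $\delta_0\in\Z[x]$ with $\delta_0(1)=1$ which reduces to every $\delta_m$.

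Call an $n$th root of unity \emph{special} if its order is $1$ or a prime power. Let $f\in\Z[x]$ be the symmetric normalization of $\prod(t-\xi)$, taken over the non-special roots. Then $f(1)=1$.

\emph{Step 1. Local matrices.}
We find integers $\nu\geq1$ and $k\geq\nu+3$, and for every prime $p$ a hermitian $k\times k$ matrix $H_p$ over $R_p$, with the following properties.
\begin{enumerate}
\item[(a)] $T(H_p)$ is the $p$--primary part of $T$.
\item[(b)] $H_p$ has nullity $0$ at the special roots and nullity $\nu$ at the others.
\item[(c)] $\det H_p=\delta$, where $\delta=f^\nu\delta_0$.
\end{enumerate}

Let $\Sigma$ be the set of primes dividing $2n|T|$, and first let $p\in\Sigma$. The module $T$ has no component over $S_0$. Use the identity matrix on $S_0$ and Lemma \ref{local} on the other factors $S$. Here and below, we equalize sizes by adding diagonal entries $1$. The special roots belonging to such a factor $S$ all have $u=1$. So the nullity is zero at all special roots.

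Consider an orbit of non-special roots under the Galois group of $\Q_p$ and inversion. Let $\psi\in\Z_p[x]$ be the symmetric normalization of $\prod(t-\xi)$ over this orbit. The module $R_p/(\psi)$ is $\Z_p$--free. So adding the diagonal entry $\psi$ preserves (a) and raises the nullity by one exactly on this orbit. In this way we obtain (b), with one $\nu$ for all $p\in\Sigma$.

On a factor $S=\mathcal O[C]$, both $\det H_p$ and $\delta$ vanish at all non-special roots. If $S$ has special roots, then \eqref{order}, with $\chi=f^\nu$ up to a unit, shows that $\det H_p$ and $\delta$ generate the same ideal modulo $u-1$. In either case $\det H_p=\varepsilon\delta$ in $S$ for a symmetric unit $\varepsilon\in\mathcal O$. We add the diagonal entry $\varepsilon^{-1}$ on this factor. On $S_0$, where $\delta$ is a unit, we replace the matrix by $\diag(1,\dots,1,\delta)$. This gives (c).

For $p\notin\Sigma$, we have $R_p=\prod_{d\mid n}\Z[\zeta_d]\otimes\Z_p$, where $\zeta_d$ is a primitive $d$th root of unity. On a special factor $\delta$ is a unit, and we use $\diag(1,\dots,1,\delta)$. On the other factors we use $\diag(1,\dots,1,0,\dots,0)$, with $\nu$ zeros.

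\emph{Step 2. A rational matrix.}
We find a diagonal hermitian matrix $H_0$ over $R\otimes\Q=\prod_{d\mid n}\Q(\zeta_d)$ which has determinant $\delta$ and is congruent to $H_p$ over $R\otimes\Q_p$ for all $p$. For $d=1$, all the matrices $H_p(1)$ are the identity.

For $d\geq3$, nondegenerate hermitian forms at a finite place are classified by the rank and the determinant modulo norms \cite[Chapter 10]{Sc}. If $\zeta_d$ is special, we take $\diag(1,\dots,1,\delta)$. Otherwise we take $\diag(1,\dots,1,\varepsilon,0,\dots,0)$, where $\varepsilon\in\Q(\zeta_d+\zeta_d^{-1})$ has the required norm class at every finite place. Such an $\varepsilon$ exists by \cite[71:19]{OM}: almost all the required classes are trivial, and the product formula can be satisfied by choosing a sign at a real place.

For $d=2$, the quadratic forms $H_p(-1)$ have the common determinant $\delta(-1)$, and almost all their Hasse invariants are trivial. Since $k\geq3$, real forms of this rank and determinant exist with either Hasse invariant. So there is a rational form with the given finite localizations \cite[Chapter IV, Proposition 7]{Ser}. We diagonalize it and rescale one basis vector to make the determinant exactly $\delta(-1)$.

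\emph{Step 3. Patching.}
Write $H_p=g_p^*H_0g_p$. We may assume $\det g_p=1$. Indeed, on a non-special factor we can rescale a null coordinate of $H_0$ arbitrarily. On a special factor, $c=\det g_p$ satisfies $c\bar c=1$, and $\diag(c^{-1},1,\dots,1)$ is an isometry of $H_0$.

For almost all $p\notin\Sigma$, the matrix $H_0$ itself is integral at $p$ and satisfies (a)--(c). For these $p$, replace $H_p$ by $H_0$ and $g_p$ by $1$. Strong approximation for $SL_k$ over the fields $\Q(\zeta_d)$ gives $g\in SL_k(R\otimes\Q)$ with $g_p^{-1}g\in SL_k(R_p)$ for every $p$. Then $H=g^*H_0g$ has entries in $R$ and is congruent to $H_p$ over $R_p$ for every $p$. Thus $T(H)\cong T$ and $\det H(1)=1$.

\emph{Step 4. Lifting to $\Lambda$.}
By Lemma \ref{surgery}, it remains to lift the diagonal entries of $H$ to $\Z[x]$. This is automatic for odd $n$. For even $n$, we need the coefficient of $t^{n/2}$ to be even, which is a 2--adic condition.

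The image $R'$ of $\Z_2[x]$ in $R_2$ is a subring containing all elements $z+\bar z$ and $z\bar z$. So the property of having all diagonal entries in $R'$ is preserved by congruence. The matrix $H_2$ has this property. On the factors other than $S_0$, a symmetric element $z$ equals $\theta z+\overline{\theta z}$. On $S_0$, the diagonal entries are $\epsilon$ and $\epsilon\delta$, where $\epsilon=\frac1{n'}\sum_{i=0}^{n'-1}\zeta^i\in R'$ is the idempotent of $S_0$. Hence $H$ lifts.
\end{proof}

\begin{Corollary}\label{cyclic}
Let $T$ be a Farber--Levine form.
\begin{enumerate}
\item For every positive integer $N$, there is a Farber--Levine form $T'$, of order prime to $N$ and cyclic as a $\Lambda$--module, such that $T\perp T'$ is the form of a twist-spun knot.
\item Some positive orthogonal multiple of $T$ is the form of a twist-spun knot.
\end{enumerate}
\end{Corollary}

\begin{proof}
Choose $n\geq2$ with $t^n=1$ on $T$. It suffices to check $(*)$ for the maximal prime powers $m$ dividing $n$. Let $I_m$ be the order ideal in $(*)$. At the prime dividing $m$, it is the unit ideal. At any other prime $p$, the ring $\Z_p[t]/(t^m-1)$ is a product of unramified discrete valuation rings, and $I_m$ is generated by an element whose components are powers of $p$. This element has value $1$ at $t=1$. It is symmetric, since $T\cong T^\dagger$ and the kernel and cokernel of $t^m-1$ on $T$ have the same composition factors.

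For (1), we may assume that $n|T|$ divides $N$. By approximation, choose a symmetric $\delta_m\in\Lambda/(t^m-1)$ with $\delta_m(1)=1$ which generates $I_m$ at all primes dividing $N$. Let $T'_m$ be the prime-to-$N$ part of $\Lambda/(t^m-1,\delta_m)$, with the form given by the $1\times1$ matrix $\delta_m$. It is a finite knot module. If $m'$ is prime to $m$, then $t^{m'}-1$ is invertible on $T'_m$. So the modules $T'_m$ have disjoint supports, and their sum $T'$ is cyclic. The order ideal of $T\perp T'$ in $(*)$ is $(\delta_m)$.

For (2), the ideal $I_m=\bar I_m$ is invertible, and $\Lambda/(t^m-1)$ has finite Picard group. So there is $j\geq1$ such that every $I_m^j$ has a generator $\alpha_m$. Then $I_m^{2j}=(\alpha_m\bar\alpha_m)$, and $2j$ copies of $T$ satisfy $(*)$.
\end{proof}

\begin{Example}\label{229}
Condition $(*)$ can fail. Put $\xi=\zeta_{229}$. The field $\Q(\sqrt{229})$ has class number $3$, and $\Q(\xi+\xi^{-1})$ is totally ramified over it at $229$. So $\Z[\xi+\xi^{-1}]$ has a non-principal prime $\mathfrak p$, lying over some $p\neq229$. Let $T=\Z[\xi]/\mathfrak p\Z[\xi]$, with $t=\xi$ and $\ell(y,z)=\operatorname{Tr}_{T/\mathbb F_p}(y\bar z)/p$. If $t^n=1$ on $T$, then $229$ divides $n$, and $(*)$ would give a generator of $\mathfrak p$. So $T$ is not the form of any twist-spun knot.
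\end{Example}

\section{An estimate of the total genus}

The following theorem strengthens \eqref{old} on the finite part. Its proof starts from the closed 4--manifold used in \cite[Theorem 5.1]{Ka08}. We then perform an algebraic surgery, in the spirit of Ranicki \cite{Ra}, on half of its second homology.

\begin{Theorem}\label{lower}
Let $L$ be an $F^r_g$--link, and put $D=D(L)$ and $h=g-\tau(L)$. There are a Farber--Levine form $T$ with $|T|\leq|D|^2$ and a homomorphism $\varphi\colon T\to D$ with $d_\m(\varphi)\leq h$ for all $\m$. In particular,
\[g\geq g_a(D(L))+\tau(L).\]
\end{Theorem}

\begin{proof}
By \cite[Lemma 2.5]{Ka08}, $H_2(\tilde E)$ has rank $2h$. So $h\geq0$, and we may assume $D\neq0$. Let $\mathcal S$ be the support of $D\oplus D^\dagger$. Then $\theta=(1-t)^{-1}$ lies in $\Gamma$ and satisfies $\theta+\bar\theta=1$. Let $Q$ be the total ring of fractions of $\Gamma$.

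Glue the product of a handlebody and a circle to each boundary component of $E$, so that the infinite cyclic covering extends with this circle as generator. We obtain a closed oriented 4--manifold $X$. The module $H_*(\tilde X,\tilde E)$ is annihilated by $t-1$, so $H_*(X;\Gamma)=H_*(\tilde E)\otimes\Gamma$.

By additivity, $X$ has signature zero. Since $\Omega_4(S^1)=\Omega_4$, the map $X\to S^1$ is bordant to a constant map. The Witt class of the intersection form on $H_2(X;\Q(t))$ is a bordism invariant, and so it is zero. Hence this form is hyperbolic, of rank $2h$.

\emph{Step 1. A self-dual complex.}
Replace $C_*(X;\Gamma)$ by a chain equivalent minimal complex of projective modules, that is, one whose differentials vanish modulo the radical. For $\m\in\mathcal S$, the groups $H_0(X;\Lambda/\m)$ and $H_4(X;\Lambda/\m)$ vanish. So this complex has the form $C_3\to C_2\to C_1$.

The Poincar\'e duality equivalence $\phi$ is chain homotopic to its adjoint $\phi^*$ \cite{Ra}. Replacing $\phi$ by $\theta\phi+\bar\theta\phi^*$, we make it self-adjoint. By minimality, it is an isomorphism of complexes. Thus $G=C_2$ carries a nonsingular hermitian form $\lambda$ inducing the intersection form. Moreover, we can identify $C_1$ with $C_3^*$ so that $\partial_2$ is the adjoint of $\partial_3$.

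The image of $\partial_3$ is isotropic because $\partial_2\partial_3=0$. Let $I$ be its saturation in $G$. This is an isotropic projective submodule. The map $\partial_2$ factors as $G\to I^*\to C_3^*$, and the second map is injective. So there is an exact sequence
\[0\to\coker(G\to I^*)\to M(L)\otimes\Gamma\to C_3^*/I^*\to0.\]
Put $Y=G/I$, which is torsion-free. The first term is conjugate to $\Ext^1_\Gamma(Y,\Gamma)$, so it is finite. The last term has projective dimension at most one. Therefore
\[D\cong\coker(G\to I^*),\qquad|Y^{**}/Y|=|D|.\]

\emph{Step 2. A Lagrangian containing $I$.}
Put $B=I^\perp/I$. Then $B\otimes Q=H_2(X;Q)$ is hyperbolic of rank $2h$. The form on the projective module $B^{**}$ is nonsingular, because $I$ is a direct summand of $G$ at each prime of height one.

We claim that $B^{**}$ is hyperbolic. Since $\Gamma$ is complete and contains $\theta$, it suffices to check this modulo the radical \cite[Chapter 7]{Sc}. Over a pair of interchanged fields, or a finite field with nontrivial involution, every nonsingular hermitian form of even rank is hyperbolic. The remaining ideals have the form $(p,t+1)$ with $p$ odd. At such an ideal, the unit $c=(-1)^h\det B^{**}$ equals $f\bar f$ for some $f\in Q$. The function $f$ has no zero or pole along $t=-1$. So $c(-1)=f(-1)^2$ is a square in $\Z_p$, and the reduced quadratic form is hyperbolic. This proves the claim.

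Choose a Lagrangian direct summand $W\subset B^{**}$, and let $J\subset I^\perp$ be the preimage of $W\cap B$. Then $I\subset J=J^\perp$, and $J/I$ has rank $h$ on every factor of $\Gamma$.

\emph{Step 3. The form $T$.}
By Lemma \ref{lag}, $T=\coker(G\to J^*)$ carries a Farber--Levine form. Restriction $J^*\to I^*$ induces $\varphi\colon T\to D$. The sequence
\[J^*\longrightarrow T\oplus I^*\longrightarrow D\longrightarrow0\]
is exact, where the first map sends $x$ to $([x],-x|_I)$. By Lemma \ref{defect}(1), for $\m\in\mathcal S$ we have
\[d_\m(\varphi)\leq\rank_\m J^*-\rank_\m I^*=h.\]
Outside $\mathcal S$ we have $d_\m(\varphi)=0$. Lemma \ref{defect} now gives $g_a(D)\leq h$.

It remains to bound $|T|$. The kernel of $J^*\to I^*$ is $(J/I)^*=W^*$, so $\ker\varphi$ is the cokernel of $B\to W^*$. Since $B^{**}\to W^*$ is onto, $\ker\varphi$ is a quotient of $B^{**}/B$. Since $B$ is saturated in $Y$, the module $B^{**}/B$ embeds in $Y^{**}/Y$. Hence $|\ker\varphi|\leq|D|$ and $|T|\leq|D|^2$.
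\end{proof}

\section{Characterizing the finite parts of the modules of surface-links}

The proof of \cite[Theorem 3.2]{Ka08} attaches 1--handles to a trivial link, following Yajima. We need the same construction starting from a nontrivial 2--knot.

\begin{Lemma}\label{tubes}
Let $M$ be obtained from the module $A$ of a smooth 2--knot $K$ by adjoining $a$ generators and $b$ relations, and suppose that $M/(t-1)M\cong\Z^{r-1}$. Then $M$ is the module of a smooth $F^r_g$--link with $g=b-a+r-1$. The genera of the components may be any non-negative integers with sum $g$.
\end{Lemma}

\begin{proof}
Take the split union of $K$ and a trivial link of $a$ spheres, with meridians $x_0$ and $x_1,\dots,x_a$. Its module is $A\oplus\Lambda^a$, where the $i$th basis element $e_i$ is represented by $x_ix_0^{-1}$. Since $A=(t-1)A$, integral changes of the generators and relations bring the relations to the form
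\[z_j=e_j+(1-t)y_j\quad(j\leq a-r+1),\qquad z_j=(1-t)y_j\quad(j>a-r+1),\]
with $y_j\in A\oplus\Lambda^a$. Represent $y_j$ by an element $w_j$ of the link group having total linking number zero.

Surgery along an oriented 1--handle adds a relation $wx_iw^{-1}=x_{i'}$ to the group, and any $w$ is obtained by a suitable choice of the core arc (see Boyle \cite{Bo}). For $j\leq a-r+1$, join the $j$th sphere to $K$ with the relation $w_jx_jw_j^{-1}=x_0$. This leaves $r$ spheres. For each of the other $g$ indices $j$, attach a 1--handle to any chosen component, with a relation $w_jx_iw_j^{-1}=x_i$. In both cases the relator represents $z_j$ in the module.
\end{proof}

We now prove the main theorem. A single 1--handle will remove the auxiliary summand of Corollary \ref{cyclic} while also imposing a relation needed for $D$.

\begin{Theorem}\label{main}
Let $r\geq1$ and $g\geq1$. A finite knot module $D$ is the finite part of an $F^r_g$--link if and only if $g\geq g_a(D)$.

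More precisely, let $0\leq\tau\leq r-1$ and $\tau<g$. There is an $F^r_g$--link $L$ with $D(L)\cong D$ and $\tau(L)=\tau$ if and only if
\[g\geq g_a(D)+\tau.\]
In this case $L$ can be taken smooth, with $DM(L)\cong D$, and with any prescribed genera of sum $g$.
\end{Theorem}

\begin{proof}
The ``only if'' parts are Theorem \ref{lower}. It suffices to prove the second ``if'' part, since the first is the case $\tau=0$.

Put $h=g-\tau$, so that $h\geq1$ and $h\geq g_a(D)$. Choose a Farber--Levine form $T$ and $\varphi\colon T\to D$ with $d_\m(\varphi)\leq h$ for all $\m$. By Corollary \ref{cyclic}(1), there is a twist-spun knot whose module $A$ has $DA=T\oplus T'$, where $T'$ is cyclic and has order prime to $|T||D|$.

Extend $\varphi$ by zero to $\varphi'\colon DA\to D$. On the support of $T'$ we have $d_\m(\varphi')=1\leq h$. Elsewhere $d_\m(\varphi')=d_\m(\varphi)\leq h$. By Lemma \ref{defect}(2),
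\[D\cong(DA\oplus\Lambda^a)/\langle z_1,\dots,z_{a+h}\rangle\]
for some $a$ and $z_j$. Put $M_1=(A\oplus\Lambda^a)/\langle z_1,\dots,z_{a+h}\rangle$. There is an exact sequence
\begin{equation}\label{M1}
0\to D\to M_1\to A/DA\to0.
\end{equation}
So $M_1$ is a knot module with $DM_1=D$. Finally, put
\[M=M_1\oplus(\Lambda/(t-1))^\tau\oplus\Lambda^{r-1-\tau}.\]
This module is obtained from $A$ by adjoining $a+r-1$ generators and $a+h+\tau$ relations, and $M/(t-1)M\cong\Z^{r-1}$. By Lemma \ref{tubes}, it is the module of a smooth link with $r$ components and total genus $h+\tau=g$. We have $DM=D$ and $\beta(M)=r-1-\tau$, as required.
\end{proof}

\begin{Corollary}
The minimum in Lemma \ref{defect} is attained by a form $T$ with $|T|\leq|D|^2$. Hence, for $g\geq1$, it is decidable whether a given finite knot module is the finite part of an $F^r_g$--link.
\end{Corollary}

\begin{proof}
If $g_a(D)=0$, take $T=D$. Otherwise, apply Theorem \ref{lower} to a knot of genus $g_a(D)$ given by Theorem \ref{main}. There are only finitely many pairs $(T,\varphi)$ with $|T|\leq|D|^2$, and each $d_\m(\varphi)$ is found by linear algebra.
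\end{proof}

For whole modules we obtain a characterization up to an extension.

\begin{Corollary}\label{ext}
Let $g\geq1$. A knot module $M$ embeds, with $\Z$--torsion-free quotient, in the module of an $F^1_g$--knot if and only if $g\geq g_a(DM)$. The quotient can be taken to be a finitely generated free abelian group on which $t$ has finite order.
\end{Corollary}

\begin{proof}
Such an embedding preserves the $\Z$--torsion, so the condition is necessary. Conversely, take $M_1$ as in \eqref{M1}, with $D=DM$ and $h=g$. Let $M'$ be the pushout of $M\leftarrow D\to M_1$. Then $M'/M\cong A/DA$ has the stated form. The module $M'/M_1\cong M/DM$ has an injective square presentation matrix \cite{Le77}. So $M'$ is obtained from $M_1$ by adjoining equally many generators and relations, and Lemma \ref{tubes} applies.
\end{proof}

We compute $g_a$ in two families. Given $\varphi\colon T\to D$, identify $T^\dagger$ with $T$, and put $\psi=\varphi\varphi^\dagger\colon D^\dagger\to D$. Dualizing free resolutions gives $d_{\bar\m}(\varphi)=d_\m(\varphi^\dagger)$. Sylvester's rank inequality and $b_1(T)=b_0(T)+b_2(T)$ then give
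\begin{equation}\label{syl}
d_\m(\varphi)+d_{\bar\m}(\varphi)\geq b_2(D)+b_0(D^\dagger)-\rank\Tor_1(\psi,\Lambda/\m),
\end{equation}
where the $b_i$ are taken at $\m$.

\begin{Example}
(1) Suppose that $D\ne0$ and $D^\dagger$ have disjoint supports, and put $h=\lceil e(E^2D)/2\rceil$. Then $\psi=0$, and \eqref{syl} gives $g_a(D)\geq h$. Splitting a generating set of $E^2D$ into two halves, we find $D'\subset D$ such that $E^2D'$ and $E^2(D/D')$ each have $h$ generators. The map $D'\oplus D'^\dagger\to D$ has $d_\m=b_2(D/D')\leq h$ on the support of $D$, and $d_\m=b_0(D'^\dagger)\leq h$ elsewhere. Thus the least genus is half the least ribbon genus, rounded up.

Here is a case which can be checked by hand. The 4--twist spin of a knot with module $\Lambda/(3-t^2-t^{-2})$ has the module $\Lambda/(5,2t-1)\oplus\Lambda/(5,t-2)$. Let $v$ generate the second summand. Adjoin a generator $y$ and the relations $(2t-1)y=0$ and $5y+v=0$. These force $v=0$, so Lemma \ref{tubes} gives a torus with module $(\Lambda/(5,2t-1))^2$. This module has no nonzero self-dual submodule, and its $E^2$ needs two generators. The example is therefore incompatible with the assertion, as we read it in \cite{Ka24}, that $E^2$ of the reduced first module of a genus $g$ knot has $g$ generators. We do not use that paper.

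(2) For $n\geq1$, let
\[D=(\Lambda/(5,(t-3)^2))^n\oplus(\Lambda/(5,t-2))^{2n}.\]
Put $\m=(5,t-3)$ and $k=\Lambda/\m$, so that $k^\dagger=\Lambda/(5,t-2)$. At $\m$, every $\psi$ maps $k^{2n}$ into the socle $k^n$ of $D$. Comparing Koszul resolutions shows that the inclusion of this socle has rank $n$ on $\Tor_1$. So \eqref{syl} gives $g_a(D)\geq n$. The submodule $T=k^n\oplus(k^\dagger)^n\subset D$ attains this bound. Thus the least genus is $n$. Since $e(E^2(D/T))=n$, the estimate \eqref{old} is already satisfied when $g\geq n/2$. The least ribbon genus is $2n$.
\end{Example}

In total genus zero, Theorem \ref{lower} says that $D(L)$ carries a Farber--Levine form, and Theorem \ref{twist} realizes every form satisfying $(*)$ for some $n$ with $t^n=1$. The module of Example \ref{229} is the finite part of a torus, by Theorem \ref{main}. We do not know whether it is the finite part of a 2--knot.

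\section{The finite submodules of the modules of classical links}

For a classical link $Y\subset S^3$, the module $M(Y)$ is defined in the same way. If $M(Y)$ is a torsion module, then $DM(Y)=0$. In \cite[Example 4.4]{Ka08}, Kawauchi asks whether $t-1$ can fail to be injective on $DM(Y)$ in general. It can, since there is no restriction on $DM(Y)$ at all.

\begin{Theorem}
Every finite $\Lambda$--module $D$ is isomorphic to $DM(Y)$ for some classical link $Y$.
\end{Theorem}

\begin{proof}
Write $D=\Lambda^c/Z$, and put $N=\Lambda^c/(t-1)Z$. There is an exact sequence $0\to D\to N\to(\Lambda/(t-1))^c\to0$. So $N$ is a torsion module with $DN\cong D$ and $N/(t-1)N\cong\Z^c$. By introducing new generators, we can present $N$ by a rectangular matrix $tA-B$, with $A$ and $B$ integral. Put
\[V=\begin{pmatrix}0&A\\B^T&0\end{pmatrix}.\]
The cokernel of $A-B$ is torsion-free, and hence so is that of $V-V^T$. Thus $V-V^T$ is the intersection form of a compact connected oriented surface with nonempty boundary. By twisting and linking the bands of this surface, we embed it in $S^3$ with Seifert matrix $V$. Let $Y$ be its boundary. Then
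\[M(Y)\cong\coker(tV-V^T)\cong N\oplus\coker(tB^T-A^T).\]
Up to a unit, $tB^T-A^T$ is the conjugate transpose of $tA-B$. It is injective because $N$ is a torsion module. So its cokernel has no nonzero finite submodule, and $DM(Y)\cong D$.
\end{proof}

\end{document}
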